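# Global integrability of supersolutions: a necessary and sufficient condition on the domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saari proved that positive supersolutions of doubly nonlinear parabolic equations are integrable to a small power on $\Omega\times(0,T-\delta)$ if $\Omega$ satisfies a quasihyperbolic boundary condition. We determine all domains for which this conclusion holds. They are those in which a capacitary version of the quasihyperbolic distance is exponentially integrable. On these domains we prove an estimate on time slices, with an exponent independent of the time lag and with the optimal dependence of the constant on the lag. The same condition characterizes global integrability for the $p$-Laplace equation.

## 1. Introduction

Let $n\ge2$ and $1<p<\infty$, and let $\Omega\subset\mathbb R^n$ be a domain. A *supersolution* with constants $\Lambda_0,\Lambda_1>0$ is a function $0\le u\in L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ such that, for some measurable vector field $\mathbf A$,
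$$\partial_t(u^{p-1})\ge\operatorname{div}\mathbf A\ \text{ in distributions},\qquad \mathbf A\cdot\nabla u\ge\Lambda_0|\nabla u|^p,\qquad|\mathbf A|\le\Lambda_1|\nabla u|^{p-1}.$$
This covers all the equations in [S]. The model is Trudinger's equation $\partial_t(u^{p-1})=\Delta_pu$. Constants are supersolutions, so global integrability requires $|\Omega|<\infty$. We assume this throughout.

Fix $x_0\in\Omega$. Put $d(x)=\operatorname{dist}(x,\Omega^c)$ and $k(x)=\inf\int_\gamma ds/d$, the infimum being over curves in $\Omega$ from $x_0$ to $x$. Domains satisfying the quasihyperbolic boundary condition $k\le K\log(K/d)$ are called *Hölder domains*. Smith and Stegenga [SS] proved that $\Omega$ is a Hölder domain if and only if $e^{\varepsilon k}\in L^1(\Omega)$ for some $\varepsilon>0$.

### Previous results

Lindqvist [L] proved that positive supersolutions of elliptic equations of $p$-Laplace type on a Hölder domain belong to some $L^\varepsilon(\Omega)$. Stegenga and Ullrich [SU] treated the Laplacian and obtained a converse for finitely connected plane domains.

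Saari [S] proved a global John–Nirenberg inequality for parabolic BMO on cylinders over Hölder domains. He deduced that positive supersolutions belong to $L^\varepsilon(\Omega\times(0,T-\delta))$, with $\varepsilon$ depending on $\delta$. Kinnunen, Myyryläinen and Yang [KMY] showed that the Hölder condition is necessary for the BMO inequality. Myyryläinen, Oikari and Saari [MOS] extended this characterization to non-cylindrical sets. For the heat equation on Lipschitz and John cylinders, Aikawa, Hara and Hirata [AHH] estimated the exponent.

Thus on cylinders the BMO method cannot go beyond Hölder domains. We work with the equation directly and find the exact class of domains for the integrability theorem.

### New results

For a compact subset $E$ of an open set $V$, let $\operatorname{cap}(E,V)$ be the infimum of $\int|\nabla\psi|^p$ over all $\psi\in\mathrm{Lip}_c(V)$ with $0\le\psi\le1$ and $\psi=1$ near $E$. For a ball $B\subset\mathbb R^n$ of radius $r$ put
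$$\theta(B)=r^{p-n}\operatorname{cap}(\overline B\setminus\Omega,\,2B).$$
Call $B$ *$\eta$-clear* if $\theta(B)<\eta$. A clear ball need not lie in $\Omega$. For $x\in\Omega$ define
$$d_\eta(x)=\inf\{r>0:\theta(B(x,r))\ge\eta\},\qquad k_\eta(x)=\inf_\gamma\int_\gamma\frac{ds}{d_\eta},$$
where $\gamma$ again joins $x_0$ to $x$ in $\Omega$. The function $d_\eta$ is a version of Maz'ya's capacitary distance [M2, Problem 8].

Two balls $B(x,r)$ and $B(x',r')$ are *adjacent* if $|x-x'|+|r-r'|\le\frac14\min(r,r')$. A *chain* is a sequence of balls in which consecutive balls are adjacent. Put
$$B_*=B(x_0,d(x_0)/2),\qquad\Gamma(\delta)=\delta^{-1/(p-1)}+\delta .$$

**Theorem 1.** *There is $\eta_*=\eta_*(n,p)>0$ such that, for every domain $\Omega$ of finite measure and every $0<\eta\le\eta_*$, the following are equivalent.*

**(A)** *$e^{\varepsilon k_\eta}\in L^1(\Omega)$ for some $\varepsilon>0$.*

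**(B)** *There is $K$ such that for every $x\in\Omega$ there is an infinite chain of $\eta$-clear balls $B_j=B(x_j,r_j)$ with $B_0=B_*$, $x_j\to x$ and $r_j\le Ke^{-j/K}$.*

**(C)** *For all $\Lambda_0,\Lambda_1$ there are $\varepsilon\in(0,1)$ and $C$, depending only on $n,p,\Lambda_0,\Lambda_1,\Omega,x_0$, such that every supersolution on any cylinder $\Omega\times(0,T)$ satisfies*
$$\int_\Omega u(x,s)^\varepsilon\,dx\le e^{C\Gamma(t-s)}\int_{B_*}u(x,t)^\varepsilon\,dx\tag{1}$$
*for all $s<t$ outside a null set of times.*

**(D)** *For some $0<\delta<T<\infty$, every supersolution $u\ge1$ of Trudinger's equation in $\Omega\times(0,T)$ lies in $L^\varepsilon(\Omega\times(0,T-\delta))$ for some $\varepsilon=\varepsilon(u)>0$.*

**(E)** *Every $u\in W^{1,p}_{loc}(\Omega)$ with $u\ge1$ and $\Delta_pu\le0$ lies in $L^\varepsilon(\Omega)$ for some $\varepsilon=\varepsilon(u)>0$.*

**Theorem 2.**

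1. *Every Hölder domain satisfies (A)–(E).*
2. *Suppose that $\inf\{\theta(B(z,r)):z\in\partial\Omega,\ 0<r\le1\}>0$. Then (A)–(E) hold only if $\Omega$ is a Hölder domain. This applies to every domain when $p>n$.*
3. *For every $1<p\le n$ there is a domain that satisfies (A)–(E) and is not a Hölder domain. It is a ball with a sequence of disjoint closed balls of positive radii removed.*
4. *Both terms of $\Gamma$ have the optimal order, already for Trudinger's equation.*

By Chebyshev's inequality, (1) gives a global John–Nirenberg inequality on time slices for positive $u$:
$$|\{x\in\Omega:\log u(x,s)-c_t>\lambda\}|\le e^{C\Gamma(t-s)-\varepsilon\lambda},\qquad c_t=\tfrac1\varepsilon\log\int_{B_*}u(x,t)^\varepsilon dx.$$

The integrability theorem of [S] is therefore improved in four ways:

- The hypothesis is replaced by a necessary and sufficient one.
- The space-time integral is replaced by an essential supremum in time.
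- The exponent is independent of $\delta$ and $T$.
- The dependence of the constant on the lag is sharp.

To my knowledge, the characterization of (E) in general domains is new even for the Laplacian. We treat only cylinders, and we do not compute the best $\varepsilon$.

## 2. Capacity and Hardy's inequality

By scaling we assume $B_*=B(x_0,1)$. Constants $C_\circ,c_\circ$ depend only on $n$ and $p$. Constants $C,c$ may also depend on $\Omega,x_0,\eta,\Lambda_0,\Lambda_1$. All thresholds are at most a small number $\eta_0=\eta_0(n,p)$, which we decrease finitely many times in Sections 2 and 3.

We write $\langle f\rangle_E$ for a mean value and $\mathcal M$ for the maximal operator. At a Lebesgue point $x$ of $f\in W^{1,p}(\mathbb R^n)$, Poincaré's inequality and telescoping give
$$\langle|f-f(x)|\rangle_{B(x,r)}\le C_\circ r\,\mathcal M|\nabla f|(x).\tag{2}$$
For $B=B(x,r)$ let $\xi_B(y)=\min\{1,(2-2|y-x|/r)_+\}$. We use three standard facts (cf. [M1]).

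**(F1)** If $B$ is $\eta$-clear, there is $\psi_B\in\mathrm{Lip}_c(2B)$ with values in $[0,1]$, equal to $1$ near $\overline B\setminus\Omega$, such that
$$r^p\int|\nabla\psi_B|^p+|\{\psi_B>0\}|\le C_\circ\eta|B|.$$
Indeed, take $(2\psi-1)_+$ for an almost optimal $\psi$ and use Friedrichs' inequality. Put $\chi_B=\min(1,2-2\psi_B)$ and $\zeta_B=\xi_B\chi_B$. Then $\zeta_B\in\mathrm{Lip}_c(\Omega)$, $\int|\nabla\zeta_B|^p\le C_\circ r^{n-p}$, and $\zeta_B=1$ on $\frac12B\cap\{\psi_B\le\frac12\}$.

**(F2)** If $B'\subset B$ has radius at least $\sigma r$, then $\theta(B')\le C(n,p,\sigma)\theta(B)$. To see this, multiply an admissible function by a cutoff and use Friedrichs' inequality.

**(F3)** If $v$ is Lipschitz and vanishes near $\overline B\setminus\Omega$, or if $v\in W_0^{1,p}(\Omega)$, then
$$\theta(B)\langle|v|^p\rangle_{2B}\le C_\circ r^p\langle|\nabla v|^p\rangle_{2B}.$$
This follows by testing the capacity with a truncated cutoff of $1-v/\langle v\rangle_{2B}$ and using Poincaré's inequality and $\theta\le C_\circ$.

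By (F1), at least half of a clear ball lies in $\Omega$. Hence clear balls have radius at most some $R=R(\Omega)$, and $d\le d_\eta\le R$.

A function admissible for $\theta(B)$ remains admissible for nearby balls, so $\theta$ is upper semicontinuous. Consequently $\theta(B(x,d_\eta(x)))\ge\eta$, and $d_\eta$ is lower semicontinuous. The function $k_\eta$ is locally Lipschitz, and $|\nabla k_\eta|\le1/d_\eta$ almost everywhere.

The next inequality was the subject of Maz'ya's problem. It was established in [CXYYZ] for $p=2$ and extended to $p$-energies in [CFXYYZ]; see also [H]. We include a short proof of the form we need.

**Lemma 3.** *$\int_\Omega|f|^pd_\eta^{-p}\le C(n,p,\eta)\int_\Omega|\nabla f|^p$ for all $f\in W_0^{1,p}(\Omega)$.*

*Proof.* It suffices to show that
$$\int_{\{f=1\}}d_\eta^{-p}\le C\int|\nabla f|^p\qquad\text{for } f\in\mathrm{Lip}_c(\Omega),\ 0\le f\le1.\tag{3}$$
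The general case follows by Maz'ya's truncation: apply (3) to $\min\{1,(2^{1-j}|f|-1)_+\}$, multiply by $2^{jp}$, sum over $j\in\mathbb Z$, and use density.

For $s\in2^{\mathbb Z}$ let $v_s$ minimize $\int|\nabla v|^p+s^{-p}\int|v-f|^p$ over $W_0^{1,p}(\Omega)$, and let $J(s)$ be the minimum. Then $0\le v_s\le1$ and $0\le J(s)\le\int|\nabla f|^p$. Using $v_s$ as a competitor for $J(2s)$ gives $J(s)-J(2s)\ge(1-2^{-p})s^{-p}\int|v_s-f|^p$. Hence
$$\sum_s s^{-p}\int|v_s-f|^p\le C_\circ\int|\nabla f|^p.\tag{4}$$

Let $f(x)=1$, $r=d_\eta(x)$ and $B=B(x,r)$. Choose $s\in[r,2r)$ and write $v=v_s$. We claim that
$$\langle(1-f)^p\rangle_{4B}+\langle|v-f|^p\rangle_{4B}\ge c(n,p,\eta).\tag{5}$$
Rescale to $r=1$, and suppose the left side is at most $a^p$, with $a>0$ small. Put $\beta=(p-1)/2$ and $G(v)=(1+a-v)^{-\beta}-(1+a)^{-\beta}$. On $[0,1]$ we have
$$G'\ge c_\circ,\qquad 0\le G\le a^{-\beta},\qquad G^p(G')^{1-p}\le C_\circ(1+a-v)^\beta.$$
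Test the Euler equation of $v$ with $G(v)\xi_{4B}^p\in W_0^{1,p}(\Omega)$. Young's and Hölder's inequalities give
$$\int_{2B}|\nabla v|^p\le C_\circ\int_{4B}(1+a-v)^\beta+C_\circ a^{-\beta}\int_{4B}|v-f|^{p-1}\le C_\circ a^\beta.$$
For small $a$ we have $\langle v^p\rangle_{2B}\ge\frac12$, so (F3) yields $\eta\le C_\circ a^\beta$. This proves (5).

By (2), the first term of (5) is at most $C_\circ r\mathcal M|\nabla f|(x)$. Therefore
$$d_\eta(x)^{-p}\le C(\mathcal M|\nabla f|(x))^p+C\sum_ss^{-p}\langle|v_s-f|^p\rangle_{B(x,4s)}.$$
Integrating, and using (4) and the maximal theorem, gives (3). ∎

## 3. Sufficiency

In this section "clear" means $\eta_0$-clear, and we assume (B) with threshold $\eta_0$.

### 3.1. An energy inequality

Write $u(t)=u(\cdot,t)$. Call $t$ *regular* if $u(t)\in W^{1,p}_{loc}(\Omega)$ and $t$ is a Lebesgue point of $\tau\mapsto u(\tau)\in L^p(V)$ for every $V\Subset\Omega$. Almost every time is regular.

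For $0<a\le1$ and $z\ge0$ put
$$\phi_a(z)=\frac{(z+a)^{1-p}}{1+z},\qquad\Phi_a(z)=\int_0^zy^{p-2}\phi_a(y)\,dy,\qquad G_a(z)=\log\Big(1+\frac{\min(z,1)}a\Big).$$
Then
$$|\Phi_a-G_a|\le C_\circ,\qquad\Phi_1\le C_\circ G_1^{\,p-1}.\tag{6}$$
For the first bound, note that both functions are at most $C_\circ$ on $[0,a]$. Moreover $|\Phi_a'-G_a'|$ is at most $C_\circ(1+az^{-2})$ on $(a,1)$ and at most $z^{-2}$ on $(1,\infty)$. The second bound follows from $\Phi_1(z)\le C_\circ\min(z,1)^{p-1}$.

The following is a bounded form of the logarithmic estimate of Moser and Trudinger (cf. [KK]). We handle the time derivative by the usual convexity argument of Alt and Luckhaus.

**Lemma 4.** *Let $u$ be a supersolution, $0<a\le1$ and $0\le\zeta\in\mathrm{Lip}_c(\Omega)$. For regular $s<t$,*
$$\int\Phi_a(u(s))\zeta^p+c\int_s^t\!\!\int|\nabla G_a(u)|^p\zeta^p\le\int\Phi_a(u(t))\zeta^p+C(t-s)\int|\nabla\zeta|^p,\tag{7}$$
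*where $c$ and $C$ depend only on $p,\Lambda_0,\Lambda_1$.*

*Proof.* As a function of $z^{p-1}$, $(p-1)\Phi_a(z)$ is concave with derivative $\phi_a(z)$. So for regular $\tau<\tau+h$,
$$\begin{aligned}(p-1)\int\big[\Phi_a(u(\tau+h))-\Phi_a(u(\tau))\big]\zeta^p&\ge\int\big[u(\tau+h)^{p-1}-u(\tau)^{p-1}\big]\phi_a(u(\tau+h))\zeta^p\\&\ge-\int\Big(\int_\tau^{\tau+h}\mathbf A\Big)\cdot\nabla\big(\phi_a(u(\tau+h))\zeta^p\big).\end{aligned}$$
Divide by $h$, integrate over $s<\tau<t$, and let $h\to0$. The function $\Phi_a$ is bounded and uniformly continuous, $\phi_a$ is bounded and Lipschitz, and $\mathbf A\in L^{p'}_{loc}$. We obtain
$$(p-1)\int\big[\Phi_a(u(t))-\Phi_a(u(s))\big]\zeta^p\ge-\int_s^t\!\!\int\mathbf A\cdot\nabla(\phi_a(u)\zeta^p).$$
With $Y=\zeta|\nabla u|/(u+a)$, we have
$$-\mathbf A\cdot\nabla(\phi_a(u)\zeta^p)\ge\frac{(p-1)\Lambda_0Y^p-p\Lambda_1Y^{p-1}|\nabla\zeta|}{1+u}\ge\frac{cY^p}{1+u}-C|\nabla\zeta|^p.$$
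Since $\zeta|\nabla G_a(u)|=Y\mathbf 1_{\{u<1\}}$, (7) follows. ∎

In the rest of the section we use only that $u\ge0$ and that every positive multiple of $u$ satisfies (7). This property is invariant under the scaling $(x,t)\mapsto(rx,r^pt)$.

### 3.2. Positivity passes through clear balls

Extend $u$ by zero outside $\Omega$. Let $\operatorname{med}(B,t)$ be the largest $\lambda$ such that $u(t)\ge\lambda$ on at least half of $\frac14B$. Put $\nu=4^{-n}/8$.

**Lemma 5.** *There is $L_0$ such that the following holds for every clear ball $B$ of radius $r$ and every regular $s$.*

*(i) If $0<\tau\le r^p$ and $s+\tau\le T$, there is a regular $t\in(s+\tau/2,s+\tau)$ such that, for every $B'$ adjacent to $B$,*
$$\operatorname{med}(B',t)\ge\exp\big(-L_0(r^p/\tau)^{1/(p-1)}\big)\operatorname{med}(B,s).$$

*(ii) For every regular $t\in(s,s+r^p]$, we have $u(t)\ge e^{-L_0}\operatorname{med}(B,s)$ on a subset of $B$ of measure at least $\nu|B|/2$.*

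*Proof.* We may assume $r=1$ and $\operatorname{med}(B,s)=1$. For (ii) put $\tau=1$. Let
$$L=L_0\tau^{-1/(p-1)},\qquad a=(e^L-1)^{-1},\qquad f=G_a(u)/L.$$
Then $0\le f\le1$, and $f=1$ where $u\ge1$. If $L_0\ge4/\nu$, then $a\le 1$ and
$$f\ge\nu/4\quad\Longrightarrow\quad G_a(u)\ge1\quad\Longrightarrow\quad u\ge a\ge e^{-L}.\tag{8}$$

Take $\zeta=\zeta_B=\xi_B\chi_B$. By (F1), $\int f(s)\zeta^p\ge(4\nu-C_\circ\eta_0)|B|\ge2\nu|B|$. Divide (7) by $L$ and use (6). For regular $t\in(s,s+1]$ we get
$$2\nu|B|+cL^{p-1}\int_s^t\!\!\int|\nabla f|^p\zeta^p\le\int f(t)\zeta^p+\frac CL.\tag{9}$$
For large $L_0$ this gives $\int f(t)\zeta^p\ge\nu|B|$. Together with $f\le 1$ and (8), this proves (ii).

The right side of (9) is bounded. So, for large $L_0$, some regular $t\in(s+\tau/2,s+\tau)$ satisfies
$$\int|\nabla f(t)|^p\zeta^p\le CL^{1-p}/\tau=CL_0^{1-p}\le\eta_0.$$
The function $g=\chi_Bf(t)$ belongs to $W^{1,p}(B)$, and $\int|\nabla g|^p\xi_B^p\le C_\circ\eta_0$ by (F1).

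Let $\bar g=\langle g\rangle_{B/2}$. For $\frac12\le\rho\le1$ we have $\int_{\rho B}|g-\bar g|^p\le C_\circ\int_{\rho B}|\nabla g|^p$. The weight $\xi_B^p$ is a superposition of the indicators of these balls, so
$$\int|g-\bar g|^p\xi_B^p\le C_\circ\eta_0.$$
Also $\int g\,\xi_B^p\ge\int f(t)\zeta^p\ge\nu|B|$. Hence $\bar g\ge\nu/2$ if $\eta_0$ is small. Thus $f(t)\ge g\ge\nu/4$ on $\frac12B$ outside a set of measure at most $C_\circ\eta_0$.

If $B'$ is adjacent to $B$, then $\frac14B'\subset\frac12B$ and $B'$ has radius at least $4/5$. For small $\eta_0$, (i) now follows from (8). ∎

Let $U(t)$ be the largest $\lambda$ with $|B_*\cap\{u(t)\ge\lambda\}|\ge\nu|B_*|/2$.

**Lemma 6.** *If $B_j$ belongs to one of the chains in (B) and $s<t$ are regular, then*
$$\operatorname{med}(B_j,s)\le e^{C(j+\Gamma(t-s))}U(t).$$

*Proof.* Let $\delta=t-s$, and let $S$ be a common bound for the sums $\sum_ir_i$. Apply Lemma 5(i) successively to $B_j,\dots,B_1$, with $\tau_i=\min\{r_i^p,\delta r_i/(2S)\}$. We reach $B_*$ no later than time $s+\delta/2$. The total exponent lost is at most
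$$L_0\sum_{i=1}^j\big(1+r_i(2S/\delta)^{1/(p-1)}\big)\le C\big(j+\delta^{-1/(p-1)}\big).$$
As long as the current time is less than $t-1$, apply Lemma 5(i) with $B=B'=B_*$ and $\tau=1$. This happens at most $2\delta$ times. Finish with Lemma 5(ii). ∎

### 3.3. A global cutoff function

The first lemma is a counting argument familiar from Hölder domains [SS, KR].

**Lemma 7.** *The domain $\Omega$ is bounded, and there is $\kappa>0$ with the following property. Call $i\ge1$ good for $x$ if the chain of $x$ contains a ball $B_j\subset B(x,2^{2-i})$ with $r_j\ge\kappa2^{-i}$ and $j\le i/\kappa$. Then, for every $x\in\Omega$ and $m\ge1$, at least $m/2$ of the integers $1,\dots,m$ are good for $x$.*

*Proof.* Let $S_j=\sum_{l\ge j}r_l$, so that $S_j\le Ce^{-j/K}$. Adjacency gives $S_{j+1}\ge\frac45S_j$ and $B_j\subset B(x,2S_j)$. The case $j=0$ shows that $\Omega$ is bounded.

Let $J_i=\{j:2^{-i}<S_j\le2^{1-i}\}$. Since $S_0>1$, the first $j$ with $S_j\le2^{1-i}$ has $S_j\ge\frac452^{1-i}$. Therefore $\sum_{j\in J_i}r_j\ge\frac352^{-i}$.

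Every $j\in J_i$ satisfies $1\le j\le K_1i$ for a constant $K_1$. So $\sum_{i\le m}\#J_i\le K_1m$, and at least half of the $i\le m$ have $\#J_i\le2K_1$. These $i$ are good with $\kappa=3/(10K_1)$. ∎

On a Hölder domain the boundary layers $\{d<r\}$ have measure $O(r^\alpha)$. Here we have no such control of $d$, and the next lemma is the substitute.

**Lemma 8.** *There is $N$ such that for each $0<\mu\le\frac12$ there is $\zeta\in\mathrm{Lip}_c(\Omega)$ with*
$$0\le\zeta\le1,\qquad|\Omega\cap\{\zeta<1\}|\le\mu|\Omega|,\qquad\int|\nabla\zeta|^p\le\mu^{-N}.$$

*Proof.* We use the $2^n$ shifted dyadic systems
$$\{2^{-i}([0,1)^n+z+(-1)^ie):i\in\mathbb Z,\ z\in\mathbb Z^n\},\qquad e\in\{0,\tfrac13\}^n.$$
A set of diameter less than $2^{-i}/3$ lies in a cube of side $2^{-i}$ from one of them. Write $l(Q)$ for the side length of $Q$.

*Step 1: construction.* Call a dyadic cube $P$ *free* if $P\subset\frac12B_P$ for some clear ball $B_P$ of radius at most $8\sqrt n\,l(P)$, and fix one such ball. A clear ball of radius $r$ contains, in each system, a free cube of side at least $r/(8\sqrt n)$.

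Fix an integer $q\ge1$ with $2^{5-q}\le\kappa/(8\sqrt n)$. Given $m\ge q$, let $\mathcal P$ be the family of free cubes with $l(P)\ge2^{5-m-q}$. Put
$$\zeta=\max_{P\in\mathcal P}\zeta_{B_P},\qquad F=\Omega\cap\{\zeta<1\}.$$
All free cubes lie in a fixed bounded set, so at most $Cl^{-n}$ of them have side $l$. Hence $\mathcal P$ is finite and $\int|\nabla\zeta|^p\le C2^{mp}$. We shall prove that $|F|\le Ce^{-cm}$. The lemma then follows by taking $m$ comparable to $\log(1/\mu)$.

*Step 2: $F$ is thin in free cubes.* Fix a system. For a cube $Q$ in it define the normalized content
$$H(Q)=\inf\sum_j\big(l(Q_j)/l(Q)\big)^{n-1/2},$$
the infimum being over families of dyadic cubes $Q_j\subseteq Q$ that cover $F\cap Q$ up to a null set. Directly from the definition,
$$\frac{|F\cap Q|}{|Q|}\le H(Q)=\min\Big\{1,\ \sqrt2\cdot2^{-n}\sum_{Q'\text{ child of }Q}H(Q')\Big\}.\tag{10}$$

We claim that $H(P)\le\frac12$ for $P\in\mathcal P$. Let $\psi=\psi_{B_P}$. Then $\psi>\frac12$ on $F\cap P$, while $\langle\psi\rangle_P\le C_\circ\eta_0\le\frac14$. For $x\in F\cap P$, telescoping gives
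$$\tfrac14\le C_\circ\sum_{x\in Q\subseteq P}l(Q)\langle|\nabla\psi|\rangle_Q.$$
Compare this with the convergent series $\sum(l(Q)/l(P))^{1/2}$ over the same cubes. Some $Q\ni x$ must satisfy
$$l(Q)^{n-1/2}\le C_\circ l(P)^{1/2}\int_Q|\nabla\psi|.$$
The maximal such cubes are disjoint and cover $F\cap P$. Hence $H(P)\le C_\circ l(P)\langle|\nabla\psi|\rangle_P\le C_\circ\eta_0^{1/p}\le\frac12$.

*Step 3: iteration.* By (10), the average of $H$ over the children of $Q$ never exceeds $H(Q)$. Call $Q$ *marked* if it contains a cube $P\in\mathcal P$ of the same system with $l(P)\ge2^{-q}l(Q)$.

If $Q$ is marked, the average of $H$ over its descendants of generation $q$ is at most $\varrho H(Q)$, where
$$\varrho=\max\{2^{-1/2},\,1-2^{-nq-1}\}<1.$$
Indeed, if $H(Q)<1$, then (10) gives the factor $2^{-1/2}$ in the first generation. If $H(Q)=1$, use $H\le1$ and $H(P)\le\frac12$.

Let $Q_i(x)$ be the cube of side $2^{5-i}$ containing $x$, and let $V$ be the union of the cubes of side $2^5$ that meet $\Omega$. Fix a residue class modulo $q$. Let $Z_i(x)$ count the indices $1\le i'<i$ in that class for which $Q_{i'}(x)$ is marked. By the previous paragraph,
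$$\int_V\varrho^{-Z_i(x)}H(Q_i(x))\,dx$$
does not increase as $i\ge1$ runs through the class. Its first value is at most $|V|$. Take the first $i>m$ in the class and write $Z=Z_i$. Since $Z$ is constant on the cubes $Q_i(x)$, (10) gives
$$\int_F\varrho^{-Z}\le|V|\le C.\tag{11}$$

If $i\le m$ is good for $x$, then $B(x,2^{2-i})\subset Q_i(x)$ in some system. By the choice of $q$, that cube is marked. By Lemma 7, every $x\in\Omega$ therefore has $Z(x)\ge m/(2^{n+1}q)$ for some system and some residue class. Summing (11) over these $2^nq$ choices gives $|F|\le Ce^{-cm}$. ∎

### 3.4. The global estimate

**Proposition 9.** *Inequality (1) holds for all regular $s<t$.*

*Proof.* Let $\delta=t-s$ and $\lambda>0$. Define $\mu\le\frac12$ by
$$|\Omega\cap\{u(s)\ge\lambda\}|=2\mu|\Omega|,$$
and suppose $\mu>0$. The cutoff $\zeta$ of Lemma 8 satisfies $\int\Phi_1(u(s)/\lambda)\zeta^p\ge\Phi_1(1)\mu|\Omega|$.

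Put $h=\min\{\delta/2,\,c_1\mu^{N+1}\}$, with $c_1\le1$ small, and apply (7) to $u/\lambda$ with $a=1$. We get $\int\Phi_1(u(s')/\lambda)\zeta^p\ge c\mu$ for all regular $s'\in(s,s+h)$. We also get
$$\int_s^{s+h}\!\!\int|\nabla G_1(u/\lambda)|^p\zeta^p\le C.$$
Using (6), we can therefore choose a regular $s'\in(s,s+h)$ such that $f=\zeta\,G_1(u(s')/\lambda)\in W^{1,p}(\mathbb R^n)$ satisfies
$$0\le f\le\min\{1,u(s')/\lambda\},\qquad\int f^{p-1}\ge c\mu,\qquad\int|\nabla f|^p\le C/h.$$

Consequently $|\{f\ge b\}|\ge c\mu$ for $b=c_2\mu^{1/(p-1)}$, with $c_2$ small. By the maximal theorem there is a Lebesgue point $x\in\Omega$ of $f$ with
$$f(x)\ge b,\qquad\mathcal M|\nabla f|(x)\le C(\mu h)^{-1/p}.$$

Let $i$ be good for $x$, with corresponding ball $B_j$. By (2),
$$\langle|f-f(x)|\rangle_{B_j/4}\le C2^{-i}(\mu h)^{-1/p}.$$
This is at most $b/4$ whenever $i\ge m$, for a positive integer $m\le C\log(1/(\mu h))$. Lemma 7 provides a good $i\in[m,2m]$. For this $i$ we have $f\ge b/2$ on at least half of $\frac14B_j$. Thus
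$$\operatorname{med}(B_j,s')\ge\lambda b/2,\qquad j\le2m/\kappa\le C\log(1/\mu)+C\Gamma(\delta).$$

Since $\Gamma(t-s')\le C\Gamma(\delta)$, Lemma 6 gives $\lambda\le\mu^{-N_1}e^{C\Gamma(\delta)}U(t)$. Here $N_1\ge1$ is independent of $u,\lambda,s,t$. With $\varepsilon=1/(2N_1)$, this says that
$$|\Omega\cap\{u(s)\ge\lambda\}|\le2|\Omega|\big(e^{C\Gamma(\delta)}U(t)/\lambda\big)^{2\varepsilon}\qquad\text{for all }\lambda>0.$$
Integrating in $\lambda$ yields $\int_\Omega u(s)^\varepsilon\le4|\Omega|\big(e^{C\Gamma(\delta)}U(t)\big)^\varepsilon$. Finally, $U(t)^\varepsilon\le C_\circ\int_{B_*}u(t)^\varepsilon$ and $\Gamma\ge1$. ∎

## 4. Necessity

Let $M=M(n,p)\ge1$ be the constant in (F2) for $\sigma=\frac12$. In this section $\eta\le\eta_*$, where $\eta_*=\eta_*(n,p)\le\eta_0/M$ is small. For an $M\eta$-clear ball $B$, take $\psi_B$ and $\zeta_B$ from (F1) with threshold $M\eta$.

### 4.1. A logarithmic bound for $k_\eta$

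**Lemma 10.** *There is $\sigma=\sigma(n,p)\in(0,\frac14]$ such that, for every $M\eta$-clear ball $B$ of radius $r$, the set*
$$E_B=\{y\in\tfrac12B\cap\Omega:\ \psi_B(y)=0,\ d_\eta(y)>\sigma r\}$$
*has measure at least $c_\circ r^n$.*

*Proof.* Suppose $y\in\frac12B\cap\Omega$ and $d_\eta(y)\le\sigma r$. Apply (F3) to $1-\psi_B$ and the ball $B(y,d_\eta(y))\subset B$. This gives
$$\mathcal M\big(\psi_B^p+\eta^{-1}\sigma^pr^p|\nabla\psi_B|^p\big)(y)\ge c_\circ.$$
By the weak type $(1,1)$ inequality and (F1), $|\frac12B\setminus E_B|\le C_\circ M(\eta+\sigma^p)|B|$. Choose $\sigma$ and $\eta_*$ small. ∎

The next lemma constructs large supersolutions by a weighted energy estimate of Agmon type.

**Lemma 11.** *There is $\alpha>0$ with the following property. Let $0\le f_1\le f_2\le\dots$ belong to $\mathrm{Lip}_c(\Omega)$, with $\|\nabla f_m\|_p\le1$. Then there is $u\in W^{1,p}_{loc}(\Omega)$ with $\Delta_pu\le0$ and $u\ge e^{\alpha k_\eta}f_m$ for all $m$.*

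*Proof.* Put $\beta=1/(2p+2)$. By Lemma 3 we can choose $\alpha$ so that $\varphi=\alpha k_\eta$ satisfies
$$\|g\nabla\varphi\|_p\le\beta\|\nabla g\|_p\qquad\text{for all }g\in W_0^{1,p}(\Omega).$$

Exhaust $\Omega$ by increasing open sets $\Omega_m\Subset\Omega$ with $\operatorname{supp}f_m\subset\Omega_m$. Let $u_m$ minimize $\int|\nabla w|^p$ among all $w\in W_0^{1,p}(\Omega_m)$ with $w\ge e^\varphi f_m$. Then $\Delta_pu_m\le0$ in $\Omega_m$. The minimum and the maximum of $u_m$ and $u_{m+1}$ are admissible for problems $m$ and $m+1$ respectively, and have the same total energy. By uniqueness, $u_m\le u_{m+1}$.

Put $v=e^{-\varphi}u_m$ and $X=e^{-\varphi}\nabla u_m=\nabla v+v\nabla\varphi$. Since $\varphi\ge0$, the function $u_m-e^{-p\varphi}(u_m-e^\varphi f_m)$ is admissible. For this competitor the variational inequality reads
$$\int|X|^{p-2}X\cdot\big(X-pv\nabla\varphi-\nabla f_m+(p-1)f_m\nabla\varphi\big)\le0.$$
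By Hölder's inequality, $\|X\|_p\le p\beta\|\nabla v\|_p+\frac32$. Also $\|\nabla v\|_p\le\|X\|_p+\beta\|\nabla v\|_p$. Hence $\|\nabla v\|_p\le3$.

As $|\Omega|<\infty$, Poincaré's inequality shows that $(u_m)$ is bounded in $W^{1,p}_{loc}(\Omega)$. Its increasing limit $u$ therefore belongs to that space. Truncations $\min(u_m,j)$ of supersolutions are supersolutions, and so are locally bounded increasing limits of supersolutions [HKM, Chapter 3]. Thus $\Delta_p\min(u,j)\le0$ for every $j$. Let $j\to\infty$. ∎

**Lemma 12.** *If (A) or (E) holds, there is $K_2$ such that for every $M\eta$-clear ball $B$ of radius $r$ there is $y\in E_B$ with $k_\eta(y)\le K_2\log(2R/r)$.*

*Proof.* Otherwise there are $M\eta$-clear balls $B_l$, of radii $r_l\le R$, with $e^{k_\eta}\ge(2R/r_l)^{l^2}$ on $E_{B_l}$. Since $|E_{B_l}|\ge c_\circ r_l^n$, (A) fails.

Apply Lemma 11 to
$$f_m=\sum_{l=1}^m2^{-l}\zeta_{B_l}/\|\nabla\zeta_{B_l}\|_p.$$
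We have $\zeta_{B_l}=1$ on $E_{B_l}$. So for every $\varepsilon>0$ the resulting function $u$ satisfies
$$\int_\Omega u^\varepsilon\ge c_\circ r_l^n\Big(c_\circ2^{-l}r_l^{1-n/p}(2R/r_l)^{\alpha l^2}\Big)^\varepsilon.$$
The right side tends to infinity with $l$, because $2R/r_l\ge2$. Thus $1+u$ violates (E). ∎

### 4.2. From curves to chains

The function $d_\eta$ may be discontinuous, so balls of radius comparable to $d_\eta$ along a curve need not form a chain. We find the chain instead as a level curve in the plane of position and radius.

**Lemma 13.** *If $y\in\Omega$ and $0<b<d_\eta(y)$, then $B_*$ and $B(y,b)$ are joined by a chain of $M\eta$-clear balls of length at most $CD$, where $D=k_\eta(y)+\log(2R/b)$.*

*Proof.* Choose a 1-Lipschitz path $\gamma:[0,\ell]\to\Omega$ from $x_0$ to $y$ with $\ell\ge1$ and
$$I:=\int_0^\ell\frac{dt}{w(t)}\le k_\eta(y)+2,\qquad w=d_\eta\circ\gamma.$$
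To ensure $\ell\ge1$, let the path rest at $x_0$ for unit time. Note that $\ell\le RI$ and $D\ge\log2$.

In the rectangle $\Sigma=[0,\ell]\times(0,2\ell]$, let $W_1$ be the set of points $(t,r)$ for which $B(\gamma(t),r)$ is not $M\eta$-clear. Let $W$ be the union of $W_1$, the top side of $\Sigma$, the segment $\{0\}\times[1,2\ell]$, and the possibly empty segment $\{\ell\}\times[b,2\ell]$.

The boxes $J\times[|J|,2|J|]$, where $J$ runs over the closed dyadic subintervals of $[0,\ell]$, cover $\Sigma$. Suppose that such a box meets $W_1$ at $(t,r)$. For $t'\in J$ we have $B(\gamma(t),r)\subset B(\gamma(t'),2r)$. By (F2), $w(t')\le2r\le4|J|$. So the number of boxes meeting $W_1$ is at most
$$\int_0^\ell\sum_{J\ni t,\ |J|\ge w(t)/4}\frac1{|J|}\,dt\le8I.$$
At most $C(1+\log\ell+\log_+(\ell/b))$ further boxes meet $W$. In total, at most $CD$ boxes meet $W$.

For each of these boxes take a smooth nonnegative function that equals $1$ on it, is supported in $3J\times[|J|/2,4|J|]$, and has gradient at most $C_\circ/|J|$. The sum $\Psi$ of these functions is at least $1$ on $W$, vanishes for small $r$, and satisfies
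$$\iint|\nabla\Psi|\,\frac{dt\,dr}r\le CD.$$
By Sard's theorem and the coarea formula, there is $z\in(0,1)$ with two properties. It is a regular value of $\Psi$ and of its restrictions to the lines $t=0$ and $t=\ell$. Also, $\{\Psi=z\}$ has hyperbolic length $\int d\mathcal H^1/r\le CD$.

The set $\Sigma\cap\{\Psi=z\}$ is a compact one-dimensional manifold that avoids $W$. Its boundary is its intersection with the vertical sides. It has an odd number of boundary points on the left side, because $\Psi$ passes there from $0$ to a value at least $1$. So one of its arcs joins a point $(0,a')$ to a point $(\ell,b')$. Since the arc avoids $W$, we have $a'<1$ and $b'<b$.

Heights on this arc differ by a factor of at most $e^{CD}$. The largest height is at least $\ell/(CD)\ge1/(CD)$. Hence $a',b'\ge e^{-CD}$, with a larger $C$.

Add the vertical segments from $(0,1)$ to $(0,a')$ and from $(\ell,b')$ to $(\ell,b)$. They consist of $\eta$-clear balls, since $1<d_\eta(x_0)$ and $b<d_\eta(y)$. We obtain a path of hyperbolic length at most $CD$, along which every ball $B(\gamma(t),r)$ is $M\eta$-clear. Divide it into pieces of hyperbolic length at most $1/10$. The balls at consecutive division points are adjacent. ∎

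**Proposition 14.** *There is $M_1=M_1(n,p)\ge M$ such that (E), and also (A) with threshold $\eta$, implies (B) with threshold $M_1\eta$.*

*Proof.* Form a graph whose vertices are the $M\eta$-clear balls. Join two balls by an edge if they are adjacent, or if one contains the other and the ratio of their radii is at least $\sigma$.

Let $B$ be a vertex of radius $r$, and take $y$ from Lemma 12. Then $\sigma r<d_\eta(y)$ and $B(y,\sigma r)\subset B$. By Lemma 13, the graph distance from $B_*$ to $B$ is at most $K_3\log(2R/r)$, with $K_3$ independent of $B$.

Given $x\in\Omega$, take a shortest path from $B_*$ to $B(x,d(x)/2)$. Its $j$th vertex has graph distance $j$ from $B_*$, so its radius is at most $2Re^{-j/K_3}$. Continue the path with the balls $B(x,(4/5)^id(x)/2)$, $i\ge1$.

Finally, replace each edge of the second kind by a chain of bounded length, interpolating centres and radii linearly. The new balls lie in the larger of the two balls and have at least $\sigma$ times its radius. By (F2) they are $M_1\eta$-clear for some $M_1(n,p)$. The radii still decay exponentially, uniformly in $x$. ∎

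## 5. Proofs of the theorems

**Proof of Theorem 1.** Decrease $\eta_*$ so that $M_1\eta_*\le\eta_0$.

(A)⇒(C). Proposition 14 gives (B) with threshold $\eta_0$. Positive multiples of a supersolution are supersolutions with the same constants, so Lemma 4 and Proposition 9 apply.

(C)⇒(D). Fix a time $t\in(T-\delta/2,T)$ outside the exceptional set, with $u(t)\in L^p(B_*)$. Integrate (1) over $0<s<T-\delta$.

(D)⇒(E). Regard $u$ as independent of time.

(E)⇒(B). Apply Proposition 14 with $\eta/M_1$ in place of $\eta$.

(B)⇒(A). Let $u=e^{k_\eta}$, independent of time. For all $a$ and $\lambda$ we have $|\nabla G_a(u/\lambda)|\le|\nabla k_\eta|\le1/d_\eta$. By Lemma 3, all positive multiples of $u$ satisfy (7) with fixed constants. Proposition 9 gives $u^\varepsilon\in L^1(\Omega)$. ∎

**Proof of Theorem 2.**

(1) We have $k_\eta\le k$, so (A) follows from [SS].

(2) Let $z$ be a boundary point nearest to $x$. Then $B(x,2d(x))\supset B(z,\min\{d(x),1\})$. By (F2) and $d\le R$, we get $\theta(B(x,2d(x)))\ge c$. Choosing $\eta\le\min(c,\eta_*)$ gives $d_\eta\le2d$, and hence $k\le2k_\eta$. Now apply (A) and [SS]. For $p>n$ the hypothesis always holds, because $\operatorname{cap}(\{z\},B(z,2r))=c_\circ r^{n-p}$.

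(3) Let $\mathbb B$ be the unit ball, $x_0=0$ and $\eta=\eta_*$. Choose distinct points $z_i\in\mathbb B\setminus\{0\}$, $i\ge1$, with no accumulation point in $\mathbb B$, such that every $x\in\mathbb B$ is within distance $(1-|x|)^2$ of some $z_i$. Choose disjoint balls $B(z_i,10R_i)\subset\mathbb B\setminus\{0\}$. Since $p\le n$, there are radii $0<\rho_i\le R_i/2$ with
$$\operatorname{cap}\big(\overline B(z_i,\rho_i),B(z_i,R_i)\big)\le2^{-i-1}\eta R_i^{n-p}.$$
Put $\Omega=\mathbb B\setminus\bigcup_i\overline B(z_i,\rho_i)$ and $V_i=B(z_i,5R_i)$. On each $V_i$, the quantity $1-|x|$ varies by a factor of at most $3$.

Let $x\in\mathbb B\setminus\bigcup V_i$ and $r<1-|x|$. If the $i$th hole meets $\overline B(x,r)$, then $r\ge4R_i$ and $B(z_i,R_i)\subset B(x,2r)$. Subadditivity of capacity gives $\theta(B(x,r))<\eta$. So $d_\eta(x)\ge1-|x|$ outside the balls $V_i$.

Join $0$ to $x\in\Omega$ radially, replacing each chord of a ball $V_i$ by a shortest arc on $\partial V_i$. If $x\in V_i$, finish with an arc on $\partial V_i$ followed by a segment directed towards $z_i$. This gives
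$$k_\eta(x)\le C\log\frac2{1-|x|}+\sum_i\mathbf 1_{V_i}(x)\log\frac{5R_i}{|x-z_i|-\rho_i}.$$
Since $\int_{V_i\cap\Omega}\big(5R_i/(|x-z_i|-\rho_i)\big)^{1/2}dx\le C_\circ|V_i|$, condition (A) holds.

On the other hand, $d(x)\le(1-|x|)^2$, so $k(x)\ge|x|/(1-|x|)$. Each hole occupies less than half of $V_i$. Hence for every $\varepsilon>0$,
$$\int_\Omega e^{\varepsilon k}\ge\tfrac12e^{-\varepsilon}\int_{\mathbb B}e^{\varepsilon/(3(1-|x|))}dx=\infty.$$
By [SS], $\Omega$ is not a Hölder domain.

(4) Normalize so that $B_*=B(0,1)$ and $B(0,2)\subset\Omega$, and put $\delta=t-s$. For $a>0$, the function $u=\exp(ax_1+a^pt)$ solves Trudinger's equation. The ratio of the two integrals in (1) is at least $c_\circ\exp(\varepsilon(a/2-a^p\delta))$. For $a=(4\delta)^{-1/(p-1)}$ this equals $c_\circ\exp(c\,\delta^{-1/(p-1)})$.

Next let $v>0$ be a first Dirichlet eigenfunction of the $p$-Laplacian on $\Omega$, with eigenvalue $\lambda_1>0$. Then $u=e^{-\lambda_1t/(p-1)}v$ is a solution, and the ratio is at least $\exp(\varepsilon\lambda_1\delta/(p-1))$. ∎
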